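\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\def\R{\mathbb{R}}
\def\dist{{\rm dist}}
\def\diam{\mathop{\rm diam}}
\def\SO{{\rm SO}}
\def\epsilon{\varepsilon}
\newcommand{\dv}[1]{\,{\rm d}#1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of rigidity with mixed growth]{A short proof of geometric rigidity with mixed growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Conti, Dolzmann and M\"uller extended the geometric rigidity estimate from $L^p$ to
$L^p+L^q$. We give a short proof of their theorem, based on the classical estimate on a
ball for a single exponent and on the Hardy--Littlewood maximal theorem. The main step
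is to apply the intermediate value theorem to averages over a moving ball. The same
argument gives Korn's inequality with mixed growth, and it covers several exponents and
John domains.
\end{abstract}

\maketitle

\section{Introduction}

A deformation whose gradient is almost a rotation at most points is almost a rigid
motion. Quantitative forms of this principle go back to John~\cite{John}. The optimal
form in $L^2$ is the geometric rigidity estimate of Friesecke, James and
M\"uller~\cite{FJM02}, which bounds the distance of $Du$ from one suitable rotation by
its distance from the set $\SO(n)$. It holds in $L^p$ for every $p\in(1,\infty)$,
see~\cite[Sect.~2.4]{CS}, and it plays the role in nonlinear elasticity that Korn's
inequality plays in the linear theory.

If the energy density grows at different rates for small and for large strains, then
$\dist(Du,\SO(n))$ is controlled only in a sum of two Lebesgue spaces. This happens for
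weakly coercive energies~\cite{ADD} and in models for dislocations~\cite{SZ}. The
rigidity estimate for this setting was announced in~\cite{FJM06} and proved by Conti,
Dolzmann and M\"uller~\cite[Th.~1.1]{CDM}. The purpose of this note is to give a simpler
proof of their result, which reads as follows.

\begin{theorem}\label{theo:main}
Let $1<p<q<\infty$, and let $\Omega\subset\R^n$ be a bounded, connected Lipschitz
domain. There is a constant $c=c(n,p,q,\Omega)$ with the following property. Whenever
$u\in W^{1,1}(\Omega;\R^n)$, $f\in L^p(\Omega)$ and $g\in L^q(\Omega)$ satisfy
\begin{equation*}
 \dist(Du,\SO(n))=f+g\qquad\text{a.e. in }\Omega\,,
\end{equation*}
one can find $Q\in\SO(n)$, $F\in L^p(\Omega;\R^{n\times n})$ and
$G\in L^q(\Omega;\R^{n\times n})$ such that
\begin{equation}\label{eq:main}
 Du=Q+F+G\quad\text{a.e. in }\Omega\,,\qquad
 \|F\|_p\le c\|f\|_p\,,\qquad \|G\|_q\le c\|g\|_q\,.
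\end{equation}
\end{theorem}

The proof in~\cite{CDM} has three stages. First, a Korn inequality with mixed growth is
obtained from singular integrals, estimates for harmonic functions, an extension across
the boundary and a covering argument. Second, Lipschitz maps are treated by combining
this inequality with the rigidity estimate for a single exponent, a Taylor expansion and
an induction on the size of $q/p$. Third, general maps are reduced to Lipschitz maps by
truncation. This scheme was adapted to variable exponents in~\cite{ACFS}, and the
theorem was carried over to Jones domains in~\cite{NR} by means of a new extension
operator.

We also start from the rigidity estimate for a single exponent, and we need it only on
balls (Theorem~\ref{theo:ball}). All three stages above are replaced by one observation
about the scalar function $w=|Du-Q|$, where $Q$ is the rotation that belongs to a fixed
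ball $B_*\subset\Omega$. Suppose that $w(x)>t$ and that the strain near $x$ is small
compared with $t$, in the sense of the maximal function. Move $B_*$ inside $\Omega$ and
shrink it to the point $x$. Along the way there is a ball on which the average of $w$
equals $t$, and rigidity forces $w$ to be close to $t$ on half of that ball. It follows
that, apart from points of large strain, the measure of $\{w>t\}$ is controlled by that
of a thin layer $\{|w-t|<\epsilon t\}$. After integration in $t$ the contribution of the
layers is small and can be absorbed. The argument makes no distinction between points
near the boundary and points in the interior.

The resulting scalar estimate, Theorem~\ref{theo:scalar}, is a variant of the sharp
function inequality of Fefferman and Stein~\cite{FS}, and we claim no novelty for
inequalities of this kind. The closest result is the weighted version on John domains by
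Diening, R\r{u}\v{z}i\v{c}ka and Schumacher~\cite{DRS}, who prove it, as well as Korn's
inequality, by decomposing functions along chains of cubes. The use of sharp functions
to change the exponent in a nonlinear problem goes back to Iwaniec~\cite{Iwaniec}, and
the comparison of level sets is in the spirit of the good-$\lambda$ method of Burkholder
and Gundy~\cite{BG}. Selecting sets on which an average takes a prescribed value is
familiar from the rising sun lemma (see~\cite{Lerner} for its use in the John--Nirenberg
inequality) and from the boxing inequality~\cite{Gustin}. For a single exponent, the
passage from local to global rigidity is usually made with a Whitney covering and a
weighted Poincar\'e inequality, see~\cite[Lemma~3.2]{Conti}. None of the results in this
paragraph is used below.

Section~\ref{sec:scalar} contains the scalar estimate and Section~\ref{sec:nonlinear}
the proof of Theorem~\ref{theo:main}. Section~\ref{sec:ext} collects further
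consequences of the argument. An elementary property of Lipschitz domains is verified in
the appendix.

\bigskip

\textit{Notation.} Balls are open, $\kappa B$ is the ball concentric with $B$ whose
radius is $\kappa$ times as large, and $w_B=|B|^{-1}\int_Bw\dv{y}$. Matrices carry the
Euclidean norm. Level sets such as $\{w>t\}$ are subsets of $\Omega$. The value of $c$
may differ from one occurrence to the next. For a function $\phi$ on $\Omega$, extended
by zero to $\R^n$, and for $r\ge1$ we set
\begin{equation*}
 M\phi(x)=\sup_{B\ni x}\frac1{|B|}\int_B|\phi|\dv{y}\,,\qquad
 M_r\phi=\bigl(M(|\phi|^r)\bigr)^{1/r}\,.
\end{equation*}
The operator $M_r$ is subadditive by Minkowski's inequality. The Hardy--Littlewood
maximal theorem~\cite[Chap.~I, Th.~1]{Stein} gives, for $\lambda>0$ and $r<s<\infty$,
\begin{equation}\label{eq:HL}
 |\{M\phi\ge\lambda\}|\le\frac{c(n)}{\lambda}\|\phi\|_1\,,\qquad
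 \|M_r\phi\|_s\le c(n,r,s)\|\phi\|_s\,.
\end{equation}
We call $\Phi\colon[0,\infty)\to[0,\infty)$ \emph{$q$-admissible} if it is continuous
and nondecreasing, $\Phi(0)=0$, and
\begin{equation}\label{eq:admissible}
 \Phi(\lambda t)\le\lambda^q\,\Phi(t)\qquad\text{for all }\lambda\ge1\,,\ t\ge0\,.
\end{equation}

\section{Scalar estimate: level sets and moving balls}\label{sec:scalar}

The geometry of a bounded, connected Lipschitz domain $\Omega$ enters only through the
following consequence of the cone condition, see Lemma~\ref{lemma:balls}. There are a
ball $B_*\subset\Omega$ and a number $\kappa\ge1$ such that:
\begin{itemize}
\item[(P)] For every $x\in\Omega$ there are balls $B_s\subset\Omega$, $0<s\le1$, with
center and radius continuous in $s$, such that $B_1=B_*$, the radius tends to zero as
$s\to0$, and $x\in\kappa B_s$ for all $s$.
\end{itemize}

\begin{theorem}\label{theo:scalar}
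Let $\Omega\subset\R^n$ be a bounded open set with property {\rm(P)}. Let
$w\in L^1(\Omega)$ and a measurable function $h$ be nonnegative, and assume that for
almost every $x\in\Omega$
\begin{equation}\label{eq:hyp}
 w_{B_*}\le h(x)\,,\qquad
 \frac1{|B|}\int_B|w-w_B|\dv{y}\le h(x)\quad
 \text{for all balls $B\subset\Omega$ with $x\in\kappa B$}\,.
\end{equation}
Then for every $q\ge1$ and every $q$-admissible $\Phi$,
\begin{equation*}
 \int_\Omega\Phi(w)\dv{x}\le c(n,\kappa,q)\int_\Omega\Phi(h)\dv{x}\,.
\end{equation*}
\end{theorem}

\begin{proof}
{\em Step 1: Comparison with a thin layer.}
For $\epsilon\in(0,1)$ and $t>0$ let $E_t=\{|w-t|<\epsilon t\}$. We show that
\begin{equation}\label{eq:layer}
 |\{w>t\}|\le|\{2h>\epsilon t\}|+c_1|E_t|\,,
\end{equation}
where $c_1=c_1(n,\kappa)$ does not depend on $\epsilon$ or $t$.

Let $x$ be a Lebesgue point of $w$ at which \eqref{eq:hyp} holds, $w(x)>t$ and
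$2h(x)\le\epsilon t$. Take the balls $B_s$ from (P). The average $w_{B_s}$ is continuous
in $s$, and at $s=1$ it is at most $h(x)<t$. As $s\to0$ it converges to $w(x)>t$,
because $B_s$ lies in the concentric-at-$x$ ball whose radius is $\kappa+1$ times that
of $B_s$. By the intermediate value theorem one of these balls, call it $B$, has
$w_B=t$. Chebyshev's inequality and \eqref{eq:hyp} give
\begin{equation*}
 |B\setminus E_t|\le\frac1{\epsilon t}\int_B|w-w_B|\dv{y}
 \le\frac{h(x)}{\epsilon t}\,|B|\le\frac12|B|\,.
\end{equation*}
Since $x\in\kappa B$, we obtain
\begin{equation*}
 M\chi_{E_t}(x)\ge\frac{|B\cap E_t|}{|\kappa B|}\ge\frac1{2\kappa^n}\,.
\end{equation*}
By the first estimate in \eqref{eq:HL}, the set of all such $x$ has measure at most
$2\kappa^nc(n)|E_t|$. This proves \eqref{eq:layer}.

\medskip

\noindent
{\em Step 2: Integration in $t$.}
The functions $\min\{\Phi,k\}$, $k>0$, are $q$-admissible. By monotone convergence we
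may therefore assume that $\Phi$ is bounded, so that $\int_\Omega\Phi(w)\dv{x}<\infty$.
A point $x$ belongs to $E_t$ exactly when $w(x)/(1+\epsilon)<t<w(x)/(1-\epsilon)$. We
integrate \eqref{eq:layer} with respect to the Stieltjes measure ${\rm d}\Phi(t)$ and
use Fubini's theorem and \eqref{eq:admissible} to get
\begin{align*}
 \int_\Omega\Phi(w)\dv{x}
 &\le\int_\Omega\Phi\Bigl(\frac{2h}{\epsilon}\Bigr)\dv{x}
 +c_1\int_\Omega\Bigl[\Phi\Bigl(\frac w{1-\epsilon}\Bigr)
 -\Phi\Bigl(\frac w{1+\epsilon}\Bigr)\Bigr]\dv{x}\\
 &\le\Bigl(\frac2\epsilon\Bigr)^q\int_\Omega\Phi(h)\dv{x}
 +c_1\bigl[(1-\epsilon)^{-q}-(1+\epsilon)^{-q}\bigr]\int_\Omega\Phi(w)\dv{x}\,.
\end{align*}
For $\epsilon=\epsilon(n,\kappa,q)$ small enough the factor in front of the last
integral is at most $1/2$, and that term can be absorbed on the left.
\end{proof}

\section{Nonlinear estimate: proof of Theorem~\ref{theo:main}}\label{sec:nonlinear}

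We recall the classical rigidity estimate on a ball. It is~\cite[Th.~3.1]{FJM02} for
$r=2$; for general $r$ see~\cite[Sect.~2.4]{CS} or the detailed account
in~\cite[Th.~3.1]{Conti}. By translation and scaling, the constant is the same for all
balls.

\begin{theorem}\label{theo:ball}
Let $1<r<\infty$. There is $c_0=c_0(n,r)$ such that for every ball $B\subset\R^n$ and
every $u\in W^{1,r}(B;\R^n)$ some $Q_B\in\SO(n)$ satisfies
\begin{equation*}
 \|Du-Q_B\|_{L^r(B)}\le c_0\|\dist(Du,\SO(n))\|_{L^r(B)}\,.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Set $d=\dist(Du,\SO(n))$ and $r=(1+p)/2$, so that $1<r<p$. We have $d\in L^r(\Omega)$
and $|Du|\le\sqrt n+d$. Hence $u\in W^{1,r}(B;\R^n)$ for every ball $B\subset\Omega$, by
Poincar\'e's inequality.

\medskip

\noindent
{\em Step 1: Choice of the rotation.}
Let $B\subset\Omega$ be a ball and $x\in\kappa B$. H\"older's inequality and
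Theorem~\ref{theo:ball} yield
\begin{equation}\label{eq:local}
 \frac1{|B|}\int_B|Du-Q_B|\dv{y}
 \le c_0\Bigl(\frac1{|B|}\int_Bd^r\dv{y}\Bigr)^{1/r}
 \le c_0\kappa^{n/r}M_rd(x)\,.
\end{equation}
We define
\begin{equation*}
 Q=Q_{B_*}\,,\qquad w=|Du-Q|\,,\qquad h=2c_0\kappa^{n/r}M_rd\,.
\end{equation*}
Since $\Omega\subset\kappa B_*$ by (P), the first condition in \eqref{eq:hyp} follows
from \eqref{eq:local} with $B=B_*$. For the second one, note that the constant
$m=|Q_B-Q|$ satisfies $|w-m|\le|Du-Q_B|$, so that
\begin{equation*}
 \frac1{|B|}\int_B|w-w_B|\dv{y}\le\frac2{|B|}\int_B|w-m|\dv{y}\le h(x)\,.
\end{equation*}
Theorem~\ref{theo:scalar} and \eqref{eq:admissible} now show that
\begin{equation}\label{eq:modular}
 \int_\Omega\Phi(|Du-Q|)\dv{x}\le c\int_\Omega\Phi(M_rd)\dv{x}
 \qquad\text{for all $q$-admissible }\Phi\,,
\end{equation}
where $c$ depends only on $n$, $r$, $q$ and $\kappa$.

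\medskip

\noindent
{\em Step 2: Choice of $\Phi$.}
Let $a=\|f\|_p$ and $b=\|g\|_q$. If $b=0$, we take $\Phi(t)=t^p$, $F=Du-Q$ and $G=0$.
If $a=0$, we take $\Phi(t)=t^q$, $F=0$ and $G=Du-Q$. In both cases \eqref{eq:main}
follows from \eqref{eq:modular} and \eqref{eq:HL}. Otherwise we use the $q$-admissible
function
\begin{equation*}
 \Phi(t)=\min\bigl\{(t/a)^p,\,(t/b)^q\bigr\}\,.
\end{equation*}
From $M_rd\le2\max\{M_rf,M_rg\}$ and \eqref{eq:HL} we infer
\begin{equation}\label{eq:rhs}
 \int_\Omega\Phi(M_rd)\dv{x}
 \le2^q\Bigl(\frac{\|M_rf\|_p^p}{a^p}+\frac{\|M_rg\|_q^q}{b^q}\Bigr)\le c(n,p,q)\,.
\end{equation}
Let $A=\{(w/a)^p\le(w/b)^q\}$, $F=(Du-Q)\chi_A$ and $G=(Du-Q)\chi_{\Omega\setminus A}$.
Then $Du=Q+F+G$, and by \eqref{eq:modular} and \eqref{eq:rhs}
\begin{equation*}
 \frac{\|F\|_p^p}{a^p}+\frac{\|G\|_q^q}{b^q}=\int_\Omega\Phi(w)\dv{x}\le c\,.
\end{equation*}
This is \eqref{eq:main}.
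\end{proof}

\section{Applications and extensions}\label{sec:ext}

The results in the first three subsections are due to~\cite{CDM}. We show how they
follow from the present argument.

\subsection{Korn's inequality}
Let $Eu=(Du+Du^T)/2$.

\begin{corollary}
Let $\Omega$, $p$, $q$ be as in Theorem~\ref{theo:main}. If $u\in W^{1,1}(\Omega;\R^n)$
and $Eu=f+g$ with matrix fields $f\in L^p$ and $g\in L^q$, then \eqref{eq:main} holds
with a constant skew-symmetric matrix in place of $Q$.
\end{corollary}

\begin{proof}
Set $d=|Eu|\le|f|+|g|$ and $r=(1+p)/2$. For a ball $B\subset\Omega$ let $S_B$ be the
skew-symmetric part of $(Du)_B$. Korn's inequality on a ball~\cite[Th.~2.1]{Conti}
states that $\|Dv-S\|_{L^r(B)}\le c(n,r)\|Ev\|_{L^r(B)}$ for $v\in W^{1,r}(B;\R^n)$ and
some skew-symmetric $S$. At the cost of a factor $2$, one can take for $S$ the
skew-symmetric part of $(Dv)_B$. We apply this to mollifications of $u$ on $\tau B$,
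$\tau<1$, remove the mollification, and let $\tau\to1$. This gives \eqref{eq:local} with
$S_B$ in place of $Q_B$. The rest of Section~\ref{sec:nonlinear} applies unchanged.
\end{proof}

\subsection{Lorentz spaces}
Fix $1<p<q<\infty$ and let $d=\dist(Du,\SO(n))\in L^p(\Omega)$. The rotation $Q$ was
chosen in Step~1 without reference to the decomposition $d=f+g$. We may therefore take
the infimum over all decompositions in \eqref{eq:main}. For the functional
$K(v,t)=\inf\{\|v_1\|_p+t\|v_2\|_q\colon v=v_1+v_2\}$ this gives
\begin{equation*}
 K(Du-Q,t)\le c\,K(d,t)\qquad\text{for all }t>0\,.
\end{equation*}
Thus rigidity holds in all real interpolation spaces between $L^p$ and $L^q$, that is,
in the Lorentz spaces $L^{s,\sigma}$ with $p<s<q$ and $1\le\sigma\le\infty$.

\subsection{Several exponents}

\begin{corollary}
Let $\Omega$ be as in Theorem~\ref{theo:main} and $1<p_1<\dots<p_N<\infty$. If
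$u\in W^{1,1}(\Omega;\R^n)$ and $\dist(Du,\SO(n))=\sum_\alpha f_\alpha$ with
$f_\alpha\in L^{p_\alpha}(\Omega)$, then $Du=Q+\sum_\alpha F_\alpha$ with $Q\in\SO(n)$
and $\|F_\alpha\|_{p_\alpha}\le c\|f_\alpha\|_{p_\alpha}$. The constant depends only on
$n$, $\Omega$ and the exponents.
\end{corollary}

\begin{proof}
If all $f_\alpha$ vanish, Theorem~\ref{theo:main} applies. Otherwise we set $F_\alpha=0$
whenever $f_\alpha=0$ and discard these indices. We use \eqref{eq:modular} with
$r=(1+p_1)/2$, $q=p_N$ and
$\Phi(t)=\min_\alpha(t/\|f_\alpha\|_{p_\alpha})^{p_\alpha}$. Since
$M_rd\le N\max_\alpha M_rf_\alpha$, the right-hand side is bounded as in \eqref{eq:rhs}.
It remains to let $F_\alpha=Du-Q$ at those points where $\alpha$ is the first index that
attains the minimum in $\Phi(|Du-Q|)$, and $F_\alpha=0$ elsewhere.
\end{proof}

\subsection{John domains}
A bounded domain $\Omega$ is a John domain with constant $\theta\in(0,1)$ if there is
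$x_*\in\Omega$ such that every $x\in\Omega$ can be joined to $x_*$ by a curve
$\gamma\colon[0,\ell]\to\Omega$, parametrized by arc length, with $\gamma(0)=x$ and
$\dist(\gamma(\sigma),\partial\Omega)\ge\theta\sigma$ for all $\sigma$. Such a domain
satisfies (P) with $B_*=B(x_*,\dist(x_*,\partial\Omega))$ and $\kappa=2/\theta$. Indeed,
one follows the balls $B(\gamma(\sigma),\theta\sigma)$, $0<\sigma\le\ell$, and then
increases the radius with the center fixed at $x_*$. Consequently
Theorem~\ref{theo:main} holds on bounded John domains, with a constant that depends only
on $n$, $p$, $q$ and $\theta$.

\appendix
\section{Moving balls in Lipschitz domains}

The next lemma is a form of the well-known fact that Lipschitz domains are John domains.
For completeness we give the proof.

\begin{lemma}\label{lemma:balls}
Every bounded, connected Lipschitz domain $\Omega\subset\R^n$ has property {\rm(P)}.
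\end{lemma}

\begin{proof}
We first recall the cone condition: there are $\ell,\theta>0$ such that each
$x\in\Omega$ admits a unit vector $e$ with
\begin{equation}\label{eq:cone}
 B(x+\sigma e,\theta\sigma)\subset\Omega\qquad\text{for }0<\sigma\le\ell\,.
\end{equation}
To see this, cover $\partial\Omega$ by finitely many balls $B(z_i,R_i)$ such that in
$B(z_i,2R_i)$, in suitable orthonormal coordinates, $\Omega$ coincides with the subgraph
$\{y_n<\varphi_i(y')\}$ of an $L$-Lipschitz function. Let $\theta=1/(1+L)$. For
$x\in\Omega\cap B(z_i,R_i)$, condition \eqref{eq:cone} holds with $e=-e_n$ provided that
$2\ell\le R_i$. The other points of $\Omega$ have distance at least some $\delta>0$ from
$\partial\Omega$, and for them any $e$ will do provided that $2\ell\le\delta$.

The set $\{y\in\Omega\colon\dist(y,\partial\Omega)\ge\theta\ell\}$ is compact. Covering
it by finitely many closed balls in $\Omega$ and joining these by paths, we enlarge it
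to a compact, path-connected set $K\subset\Omega$. Fix $x_*\in K$ and put
\begin{equation*}
 \rho=\min\{\theta\ell,\dist(K,\partial\Omega)\}\,,\qquad
 B_*=B(x_*,\rho)\,,\qquad\kappa=\frac{\diam\Omega}{\rho}\,.
\end{equation*}
Given $x\in\Omega$, let $B_s=B(x+2s\ell e,2s\rho)$ for $0<s\le1/2$. By \eqref{eq:cone}
these balls lie in $\Omega$, and $x+\ell e\in K$. For $1/2\le s\le1$ we keep the radius
$\rho$ and move the center within $K$ from $x+\ell e$ to $x_*$. Any two points of
$\Omega$ have distance less than $\kappa\rho$. This gives $x\in\kappa B_s$ for
$s\ge1/2$. It also gives $\ell<\kappa\rho$, and hence $x\in\kappa B_s$ for $s\le1/2$.
\end{proof}

\end{document}
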